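\documentclass[twocolumn,amsmath,amssymb,prl,aps]{revtex4-1}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\boldsymbol{\mathcal{A}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bX}{\mathbf{X}}

\begin{document}

\title{Beyond the shear: Counting and locating the vortices of a Bose condensate from its time-of-flight shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elongated Bose-Einstein condensate (BEC) released from an artificial magnetic field shears in time of flight, and this shear is known to signal vortex nucleation. Here, we prove from the Gross-Pitaevskii equation that in the Thomas-Fermi limit the coarse shape of the cloud determines the vortices themselves. The shear equals a gauge term plus the mean winding number times an explicit, gauge-independent step, with an error bound that is uniform in time. The step is nonzero at every positive time, and for the planar ground state the shear forms a quantized staircase. Higher moments give more. In the absence of long-wavelength sound, and at all but isolated expansion times, one image fixes the number, positions and signed charges of point vortices or straight vortex lines, without resolving any core. With additional images the natural gauge is measured as well.
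\end{abstract}

\maketitle

A vortex core is microscopic, but the flow around it fills the condensate. Vortices enter a BEC above a critical rotation rate or a critical artificial field $\B_{\rm cr}$, and they are usually found by resolving their cores after time-of-flight (TOF) expansion~\cite{Fetter,Madison,Lin}. LeBlanc \emph{et al.}~\cite{LeBlanc} discovered a macroscopic alternative: the shear of an elongated cloud rises abruptly at the transition. They also showed that the shear depends on the ``natural'' gauge, which encodes the electric impulse delivered when the field is turned off. Above the transition, their analysis rests on numerics and on a diffused-vorticity estimate. Here, we derive the shear produced by each vortex, separate it from the gauge contribution, and show that the higher moments of the image determine the whole vortex configuration.

Related work falls into three groups. First, quadrupole precession measures the total angular momentum of a trapped, axisymmetric cloud, including its jump at nucleation~\cite{Zambelli,Chevy}. Hydrodynamics describes the expansion of irrotational clouds~\cite{Edwards,Hechenblaikner} and dense lattices~\cite{Cozzini}, and single-vortex expansion has been studied in axial symmetry~\cite{Lundh}. Second, gyroscope imaging~\cite{Powis} and recent velocimetry~\cite{Zhang,Kath} give the signs of individual vortices, by probing the gas locally around each one. Third, astigmatic lenses convert circulation into intensity in linear optics~\cite{Nugent,Alperin}. In our setting the anisotropic mean-field expansion plays the part of that lens. To our knowledge, neither the quantized shear nor the reconstruction below has been obtained before. Proofs are given in the Supplemental material.

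In this work, we consider a repulsive BEC in $d=3$ dimensions, or in $d=2$ with expansion in the plane. It is held in a harmonic trap with $\omega_x<\omega_y$ and in a uniform field $\B\mathbf e_z$, whose natural gauge is
\begin{equation}
\A=\tfrac12\B\left[-(1+\gamma)y\,\mathbf e_x+(1-\gamma)x\,\mathbf e_y\right].
\end{equation}
The symmetric gauge has $\gamma=0$ and the Landau gauge has $\gamma=1$. At $t=0$ the trap and $\A$ are suddenly removed. The order parameter $\psi$, normalized to one, is unchanged by the removal and then obeys the Gross-Pitaevskii equation (GPE)
\begin{equation}
i\hbar\partial_t\psi=-\frac{\hbar^2}{2m}\nabla^2\psi+g|\psi|^2\psi .
\end{equation}

Let $\sigma_{i0}=\av{x_i^2}^{1/2}$ be the widths at release, with anisotropy $\zeta=(\sigma_{x0}^2-\sigma_{y0}^2)/(\sigma_{x0}^2+\sigma_{y0}^2)>0$. A Thomas-Fermi (TF) cloud of widths $\sigma_i$ has radii $R_i=\sqrt{d+4}\,\sigma_i$ and interaction energy $U\propto g/\prod_i\sigma_i$ per particle. It expands according to~\cite{Castin}
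\begin{equation}
m\ddot\sigma_i=U/\sigma_i,\quad \sigma_i(0)=\sigma_{i0},\quad\dot\sigma_i(0)=0 .
\label{eq:scaling}
\end{equation}
We use this solution as a reference and write $U_0=U(0)$. Two numbers measure the distance from the TF limit:
\begin{equation}
\ep=\frac{\hbar}{\sigma_{y0}\sqrt{mU_0}},\qquad
\delta=\frac{E_{\rm rel}-U_0}{U_0}\geq0,
\end{equation}
where $E_{\rm rel}$ is the energy per particle after release. Up to a constant, $\ep$ is the healing length divided by $R_y$.

With $\Lambda=\ln(1/\ep)$, we call a family of states \emph{low-energy} if, as $\ep\to0$,
\begin{equation}
\delta=O(\ep^2\Lambda^2),\qquad \B=O(\hbar\Lambda/\sigma_{y0}^2),
\end{equation}
and the aspect ratios converge, with $\zeta$ staying away from zero. The allowed fields are of the order of $\B_{\rm cr}$. Ground states in this range are low-energy, and such families exist for every arrangement of finitely many vortices. In limits, time is measured in units of $\sigma_{y0}\sqrt{m/U_0}$.

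We define the shear as $a_{xy}=2\av{xy}/(\av{x^2}\av{y^2})^{1/2}$. On a sheared TF profile this equals the fit parameter of Ref.~\onlinecite{LeBlanc}. Suppose that $\av{xy}=0$ at release, which holds for every stationary state and can otherwise be arranged by rotating the axes. Two moments of the canonical momentum at release control the shear:
\begin{equation}
\begin{split}
\kappa&=\frac{\av{xp_y}+\av{yp_x}}{\sigma_{x0}^2+\sigma_{y0}^2},\\
\hbar\N&=\frac{\sigma_{y0}}{\sigma_{x0}}\av{xp_y}-\frac{\sigma_{x0}}{\sigma_{y0}}\av{yp_x}.
\end{split}
\label{eq:moments}
\end{equation}
For every state of finite energy and width, and for all $t\geq0$,
\begin{equation}
\left|a_{xy}(t)-\kappa\,\Gamma(t)+\N\Delta(t)\right|\leq C\delta ,
\label{eq:law}
\end{equation}
where $C$ depends only on the initial aspect ratios. The response functions are
\begin{align}
\Gamma&=\frac{S_+(0)S_+F_-+S_-(0)S_-F_+}{m\sigma_x\sigma_y},\\
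\Delta&=\frac{\hbar\zeta}{m}\frac{F_+F_-}{\sigma_x\sigma_y}\int_0^t\left(\frac1{F_-^2}-\frac1{F_+^2}\right)dt'.
\label{eq:Delta}
\end{align}
Here $S_\pm=\sigma_x\pm\sigma_y$, and $F_\pm$ solve $\ddot F_\pm=\pm QF_\pm$ with $Q=U/(m\sigma_x\sigma_y)$, $F_\pm(0)=0$ and $\dot F_\pm(0)=1$.

The step $\Delta$ is strictly positive for all $t>0$, even when the aspect ratio inverts, and has a positive limit as $t\to\infty$. It is of order $\ep$. For low-energy states the error in Eq.~\eqref{eq:law} is therefore a vanishing fraction, $O(\ep\Lambda^2)$, of one step.

The two terms have distinct origins. A change of $\gamma$ shifts $\kappa$ and leaves $\N$ unchanged. In a stationary state, whatever its vortex content,
\begin{equation}
\kappa=\tfrac12\B\,(\zeta-\gamma).
\label{eq:kappa}
\end{equation}
The quantity $\hbar\N$ is the Kelvin circulation of the ellipsoid~\cite{Rosensteel}, and it is topological. Each atom lies on an ellipse around the $z$ axis similar to the cloud's cross section. For any low-energy state, including a three-dimensional tangle, $\N$ is the average over the atoms of the phase winding around this ellipse. The error is $O(\ep^{1/3}\Lambda^2)$, after a vanishing fraction of ellipses is discarded. We apply these results to the three configurations distinguished in Ref.~\onlinecite{LeBlanc}.

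Case ({\it i}): At $\B=0$ the ground state is real, so $\kappa=\N=0$.

Case ({\it ii}): Without vortices $\N\to0$, and the shear is $\kappa\Gamma$. Equation~\eqref{eq:kappa} reproduces the known irrotational flow, with $\zeta=-\tilde\epsilon$ in the notation of Ref.~\onlinecite{LeBlanc}. This background vanishes when $\gamma=\zeta$, a condition that the Landau gauge nearly meets in an elongated trap.

Case ({\it iii}): Each unit of $\N$ changes the shear by $-\Delta$ in every gauge. No choice of $\gamma$ can hide the transition or alter its size. For $\sigma_{x0}/\sigma_{y0}\to\infty$ at fixed time,
\begin{equation}
\Delta\simeq\frac{4\hbar}{m\sigma_{x0}^2}\int_0^t\frac{\sigma_y(t')-\sigma_{y0}}{\sigma_y(t)}\,dt' .
\label{eq:cigar}
\end{equation}

For the planar ground state the steps are quantized. The energy expansion of Ignat and Millot~\cite{Ignat} gives the critical fields
\begin{equation}
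\B_N=2\hbar\left(R_x^{-2}+R_y^{-2}\right)\left[\Lambda+(N-1)\ln\Lambda\right],
\end{equation}
with $N\geq1$ and in-trap radii $R_{x,y}$. Fix $N\geq0$ and $b>0$. Let $\B$ lie between $\B_N$ and $\B_{N+1}$ (between $0$ and $\B_1$ if $N=0$), at least $b\hbar\ln\Lambda/R_y^2$ from each critical field. Then
\begin{equation}
\frac{a_{xy}(t)-\kappa\Gamma(t)}{\Delta(t)}\longrightarrow-N\qquad(\ep\to0),
\label{eq:stairs}
\end{equation}
uniformly for $t$ bounded away from zero. The rise seen at nucleation thus resolves into a staircase of equal steps.

The shear is only one number. It cannot distinguish a vortex-antivortex pair from no vortices, for example. We therefore turn to the higher moments, in the scaled coordinates $(X,Y,Z)=(x/R_x,y/R_y,z/R_z)$.

A \emph{vortex state} is a low-energy state whose phase inside the TF surface is
\begin{equation}
\phi=\sum_jq_j\arg(X+iY-w_j)+\phi_0 .
\end{equation}
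The charges $q_j$ are nonzero integers, bounded in size and number, and the positions $w_j$ are distinct with $|w_j|<1$. The function $\phi_0$ is single-valued, with $\int|\nabla\phi_0|^2d\bX=O(\Lambda^2)$. For $d=3$ the vortices are straight lines along $\mathbf e_z$. No order or equilibrium is assumed. The vortex multipoles are
\begin{equation}
\N_k=\sum_jq_j\left(1-|w_j|^2\right)^{1+d/2}w_j^k ,
\end{equation}
and $\N_0=\N+o(1)$.

We call a state \emph{quiet} if it carries no long-wavelength sound. Precisely, just before release its density moments, up to the degree used below, must differ from the TF values by $O(\ep^2\Lambda^2)$, and their time derivatives must be of that order too. All stationary low-energy states are quiet.

Our main result is as follows. Fix $N$, and let $t>0$ lie outside a discrete set that depends only on $N$ and the limiting aspect ratios. There are polynomials $f_k(X,Y)$ of degree at most $2N+1$ and constants $\lambda_k$, for $k=0,\dots,2N-1$, such that every quiet vortex state satisfies
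\begin{multline}
\N_k=\frac1\ep\int\vartheta f_k\,(n_{\rm 2D}-\bar n_{\rm 2D})\,dX\,dY\\
-\lambda_k\frac{\kappa\sigma_{y0}^2}{\hbar}+O(\ep^{2/3}\Lambda^2).
\label{eq:main}
\end{multline}
Here $n_{\rm 2D}$ is the normalized image at time $t$ in scaled coordinates, $\bar n_{\rm 2D}$ is its TF counterpart, and $\kappa$ is given by Eq.~\eqref{eq:kappa}. The smooth cutoff $\vartheta$ equals one within two radii and vanishes beyond three. The $f_k$ and $\lambda_k$ depend only on $t$ and the aspect ratios, and are obtained from a finite linear system of ordinary differential equations.

These $2N$ multipoles determine any configuration of at most $N$ vortices: its number, its positions and its signed charges. A single vortex, for instance, sits at $\N_1/\N_0$. Because $\vartheta f_k$ is smooth, symmetric blurring over a fraction $b$ of the cloud radius adds an error of only $O(b^2/\ep)$. A resolution $b\ll\sqrt\ep$ suffices, whereas the cores at release have relative size $\ep$.

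The mechanism is clearest at short times. The in-trap column current is divergence-free, with some stream function $\Psi(X,Y)$. Unequal expansion along $x$ and $y$ upsets this balance, and the low moments of the image change as if a density
\begin{equation}
\tfrac13t^3(\omega_y^2-\omega_x^2)\,\partial_X\partial_Y\Psi
\end{equation}
had been added. Since $\Psi$ and its gradient vanish at the edge, $\partial_X\partial_Y\Psi$ determines $\Psi$. Anisotropy is essential: in a round planar cloud, vortices give no signal of order $\ep$ in any moment at any time.

The gauge need not be known in advance. Any two distinct positive times make Eq.~\eqref{eq:law} an invertible system for $\kappa$ and $\N$. For a stationary state in a known field, this measures $\gamma$. For $d=2$, quietness can also be dropped. Images of the same initial state at times $0$, $t$ and $2t$ determine both the $\N_k$ and the moments of the irrotational flow, again for all $t$ outside a discrete set.

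These results assume the GPE and a sudden release, and we report no numerical or experimental test. For $d=3$ the reconstruction is limited to straight lines, and the staircase is proved only for $d=2$. The constants depend on $N$ and are not optimized. For the parameters of Ref.~\onlinecite{LeBlanc}, TF estimates give $R_x\approx36~\mu$m and $\ep\approx0.3$. Equation~\eqref{eq:cigar} then suggests a step of order $10^{-1}$, but $\ep$ is too large for our bounds to certify individual steps in those data.

In conclusion, the TOF shape of an anisotropic BEC does more than mark the nucleation transition. In the TF limit its shear counts vortices in gauge-independent steps, and its higher moments locate them and give their signs. This may be useful where cores have poor contrast or cannot be resolved.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
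\begin{center}
{\bf\large Supplemental material}
\end{center}

We set $m=\sigma_{y0}=U_0=1$, so that $\hbar=\ep$. Constants $C$ depend on the aspect ratios and are locally uniform in them. In the last section they also depend on $N$, $t$ and the bounds on the vortices. We assume $\psi,\nabla\psi,\mathbf r\psi\in L^2$ at release. The GPE solution then exists in this class for all times and obeys the usual conservation and virial identities~\cite{Cazenave}.

\subsection{Expansion dynamics}

{\bf Co-moving frame:} Define
\[
h_i=\dot\sigma_i/\sigma_i,\quad \nu_i=U/\sigma_i^2,\quad G={\rm diag}(R_i^{-2}),\quad c=g/\textstyle\prod_iR_i .
\]
Let $n_e=n_0(1-|\bX|^2)$ and $\bar n=\max(n_e,0)$, with $n_0$ fixed by $\int\bar n=1$. Then $U=\frac c2\int\bar n^2$ and $2cn_0=(d+4)U=\nu_iR_i^2$. Substitute $\psi=(\prod_iR_i)^{-1/2}\exp(i\sum_ih_ix_i^2/2\ep)\,\Phi(\bX,t)$ and drop a time-dependent phase. The GPE becomes
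\begin{equation}
i\ep\partial_t\Phi=-\tfrac12\ep^2\nabla\cdot G\nabla\Phi+c\,(n-n_e)\Phi,\qquad n=|\Phi|^2 .
\label{S:gpe}
\end{equation}
Gradients and integrals now refer to $\bX$. Put
\[
\bj=\ep\,{\rm Im}\,\Phi^*\nabla\Phi,\qquad \I=\tfrac12(n-\bar n)^2+n(\bar n-n_e)\geq0 .
\]
For test functions $f$ and $\bv$, the continuity and momentum equations read
\begin{align}
\frac{d}{dt}\int fn&=\int\nabla f\cdot G\bj,\label{S:mass}\\
\frac{d}{dt}\int\bv\cdot\bj&=c\int(n-\bar n)\nabla\cdot(n_e\bv)+c\int\I\,\nabla\cdot\bv
+\ep^2\sum_{i,k}G_{kk}\int\Big[\partial_kv_i\,{\rm Re}(\partial_i\Phi^*\partial_k\Phi)-\frac n4\partial_i\partial_k^2v_i\Big].\label{S:mom}
\end{align}
The first two terms of Eq.~\eqref{S:mom} equal the force term $-c\int n\bv\cdot\nabla(n-n_e)$. To see this, use $n^2/2=\I+nn_e-\bar n^2/2$ and $\int\bar n\nabla\cdot(n_e\bv)=\frac12\int\bar n^2\nabla\cdot\bv$.

{\bf Excess energy:} The Hamiltonian of Eq.~\eqref{S:gpe},
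\begin{equation}
D=\tfrac12\ep^2\int\nabla\Phi^*\cdot G\nabla\Phi+c\int\I ,
\end{equation}
is a modulated energy in the sense of Ref.~\onlinecite{Brenier}. At release $n$ and $\bar n$ have the same mass and widths, so $c\int nn_e=2U_0$ and $D(0)=\delta$. Only the explicit time dependence of $G$ and $c$ changes $D$:
\begin{equation}
\dot D=-\ep^2\sum_ih_iG_{ii}\int|\partial_i\Phi|^2-c\sum_ih_i\int\I\leq-2D\min_ih_i .
\end{equation}
By Eq.~\eqref{eq:scaling}, each $\sigma_i$ is convex and increasing, and $\frac12\sum_i\dot\sigma_i^2+U=1$. Hence $1/C\leq\dot\sigma_i\leq C$ for $t\geq1$, and
\begin{equation}
\frac{1+t}{C}\leq\sigma_i\leq C(1+t),\qquad D(t)\leq C\delta\,(1+t)^{-1/C}.
\label{S:decay}
\end{equation}

\subsection{Shear parameter}

{\bf Closed equations:} Let $M=\int XYn$, $K_1=\int Yj_X$ and $K_2=\int Xj_Y$. The stress $\Theta=\ep^2(R_xR_y)^{-1}{\rm Re}\int\partial_X\Phi^*\partial_Y\Phi$ satisfies $|\Theta|\leq D$. Equations~\eqref{S:mass} and \eqref{S:mom} give exactly
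\begin{equation}
\dot M=\frac{K_1}{R_x^2}+\frac{K_2}{R_y^2},\qquad
\dot K_1=-(d+4)UM+\frac{\sigma_x}{\sigma_y}\Theta,\qquad
\dot K_2=-(d+4)UM+\frac{\sigma_y}{\sigma_x}\Theta .
\end{equation}
Define $\alpha$ and $\beta$, both zero at $t=0$, by $\frac d{dt}(\alpha/\sigma_x)=K_1/\sigma_x^2$ and $\frac d{dt}(\beta/\sigma_y)=K_2/\sigma_y^2$. Since $M(0)=0$,
\begin{equation}
\av{xy}=\sigma_y\alpha+\sigma_x\beta,\qquad
\ddot\alpha=-Q\beta+\Theta/\sigma_y,\qquad
\ddot\beta=-Q\alpha+\Theta/\sigma_x .
\end{equation}
The combinations $\beta\pm\alpha$ decouple. With $\Sigma=\sigma_{x0}^2+\sigma_{y0}^2$, the initial slopes $\dot\alpha=\av{yp_x}/\sigma_{y0}$ and $\dot\beta=\av{xp_y}/\sigma_{x0}$ give
\[
\dot\beta\pm\dot\alpha=\kappa S_\pm(0)\mp\ep\N S_\mp(0)/\Sigma .
\]
Let $F_\pm(t,t')$ solve $\partial_t^2F_\pm=\pm QF_\pm$, with value $0$ and slope $1$ at $t=t'$. Then $2\av{xy}=S_+(\beta+\alpha)+S_-(\beta-\alpha)$ becomes
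\begin{equation}
2\av{xy}=\kappa\Gamma\sigma_x\sigma_y+\frac{\ep\N}{\Sigma}\,T
+\int_0^t\frac{S_+(t)S_+(t')F_-(t,t')-S_-(t)S_-(t')F_+(t,t')}{\sigma_x(t')\sigma_y(t')}\,\Theta(t')\,dt',
\label{S:exact}
\end{equation}
where $T=S_+(0)S_-F_+-S_-(0)S_+F_-$.

{\bf Positivity of the step:} The product $\sigma_i^2\ddot\sigma_i=U\sigma_i$ is nonincreasing, and convexity gives $\int_0^t\sigma_i^{-2}\geq t/(\sigma_{i0}\sigma_i)$. Therefore
\[
\dot\sigma_i\geq\sigma_i^2\ddot\sigma_i\int_0^t\sigma_i^{-2}\geq\frac{t\sigma_i\ddot\sigma_i}{\sigma_{i0}},
\qquad\text{that is,}\qquad t\nu_i\leq\frac{\sigma_{i0}\dot\sigma_i}{\sigma_i^2}.
\]
Since $Q=\sqrt{\nu_x\nu_y}\leq(\nu_x+\nu_y)/2$, integration gives $\int_0^\infty tQ\,dt\leq1$. This is Bargmann's condition for the absence of a bound state~\cite{Bargmann}.

As long as $F_-(t,t')$ is positive it is smaller than $t-t'$. Its slope $1-\int_{t'}^tQF_-$ thus stays positive, also in the limit $t\to\infty$. Gronwall's inequality, applied to $F_+/(t-t')$, bounds the other solution. For all $t>t'$,
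\begin{equation}
0<F_-(t,t')<t-t'<F_+(t,t')\leq e\,(t-t').
\label{S:F}
\end{equation}

Equation~\eqref{eq:scaling} implies $\ddot S_\pm=\pm QS_\pm$, so the Wronskians give $\frac d{dt}(S_\pm/F_\pm)=-S_\pm(0)/F_\pm^2$. Also $S_\pm/F_\pm=S_\pm(0)/t+O(t)$ at short times. Integrating the derivative of $T/(F_+F_-)$ from zero gives
\begin{equation}
T=-\zeta\Sigma\,F_+F_-\int_0^t(F_-^{-2}-F_+^{-2})\,dt'<0 .
\end{equation}
This is Eq.~\eqref{eq:Delta}. The limit $\Delta(\infty)$ is positive because $F_\pm/t$ and $\sigma_i/t$ have positive finite limits.

{\bf Remainder:} By Eqs.~\eqref{S:decay} and \eqref{S:F}, the last term of Eq.~\eqref{S:exact}, divided by $\sigma_x\sigma_y$, is at most
\begin{equation}
(1+e)\frac{S_+}{\sigma_x\sigma_y}\int_0^t(t-t')\left[\frac1{\sigma_x(t')}+\frac1{\sigma_y(t')}\right]D(t')\,dt'\leq C\delta .
\end{equation}
It remains to replace $\sigma_i$ by the true widths. Equation~\eqref{S:mass} with $f=X_i^2$ gives $|\frac d{dt}\av{X_i^2}^{1/2}|\leq\sqrt{2D}/R_i$, which is integrable. Hence $\av{x_i^2}^{1/2}=\sigma_i[1+O(\sqrt\delta)]$ uniformly in time. The initial slopes are $O(\sqrt\delta)$ by the Cauchy-Schwarz inequality, so $|\kappa\Gamma-\N\Delta|\leq C\sqrt\delta$. Equation~\eqref{eq:law} follows for small $\delta$. For other $\delta$ it follows from $|a_{xy}|\leq2$.

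{\bf Two times:} The Wronskians also give
\[
\frac d{dt}\frac{S_-F_+}{S_+F_-}=\frac{S_+(0)S_-F_--S_-(0)S_+F_+}{(S_+F_-)^2}<0 .
\]
The sign is evident if $S_-\leq0$, and otherwise follows from $T<0$ and $F_-<F_+$. Two distinct positive times therefore determine both slopes $\dot\beta\pm\dot\alpha$, and hence $\kappa$ and $\N$.

{\bf Elongated limit:} For $\sigma_{x0}\to\infty$ at fixed $t$, we have $Q\simeq\ddot\sigma_y/\sigma_{x0}$ and $F_\pm=t\pm F_1+O(\sigma_{x0}^{-2})$, where
\[
\sigma_{x0}F_1=\int_0^t(t-t')\,t'\ddot\sigma_y\,dt'=t^3\frac d{dt}\Big[t^{-2}\int_0^t(\sigma_y-1)\,dt'\Big].
\]
Inserting $F_-^{-2}-F_+^{-2}\simeq4F_1/t^3$ in Eq.~\eqref{eq:Delta} gives Eq.~\eqref{eq:cigar}.

\subsection{Notes on stationary states}

{\bf Gauge term:} Let $\boldsymbol\pi=\mathbf p-\A$. In the trap,
\[
\frac d{dt}\av{xy}=\av{x\pi_y+y\pi_x},\qquad
\frac d{dt}\av{x\pi_y-y\pi_x}=(\omega_x^2-\omega_y^2)\av{xy}-\frac\B2\frac d{dt}\av{x^2+y^2}.
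\]
For a stationary state the first identity gives Eq.~\eqref{eq:kappa}, and the second gives $\av{xy}=0$.

{\bf Ground states are low-energy:} The trapped energy is
\begin{equation}
E=\tfrac12\av{\boldsymbol\pi^2}+c\int\I+\Big[U_0+\tfrac12\sum_i\omega_i^2\sigma_{i0}^2\Big].
\label{S:E}
\end{equation}
The bracket is a coercive, strictly convex function of the $\ln\sigma_{i0}$, with a nondegenerate minimum $E_{\rm TF}$ at the trap's TF widths. With those widths, take the real trial amplitude $\min(\sqrt{\bar n},\bar n/\sqrt\ep)$ and normalize it. It differs from $\sqrt{\bar n}$ in a layer of mass $O(\ep^2)$, and its squared gradient integrates to $O(\Lambda)$. The ground state therefore has $E-E_{\rm TF}=O(\ep^2\Lambda+\B^2)$, which is $O(\ep^2\Lambda^2)$ for $\B=O(\ep\Lambda)$. By Eq.~\eqref{S:E}, its widths have the TF values up to $O(\ep\Lambda)$, and $\delta\leq\av{\boldsymbol\pi^2}+\av{\A^2}+c\int\I=O(\ep^2\Lambda^2)$.

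\subsection{Vortex nucleation}

{\bf Winding number:} Put $\eta=(\ep\Lambda)^{2/3}$. At release, a low-energy state has $\int|\nabla\Phi|^2\leq C\Lambda^2$ and $\int\I\leq C\eta^3$. Splitting the outer region $n_e<\eta$ at $n_e=-\eta$ gives
\begin{equation}
\int_{n_e<\eta}(1+|\bX|^2)\,n\leq C\big(\eta^2+\eta^{1/2}\eta^{3/2}+\eta^3/\eta\big)\leq C\eta^2 .
\label{S:outer}
\end{equation}
By Eq.~\eqref{eq:moments}, $\N={\rm Im}\int\Phi^*\partial_\theta\Phi$, where $\theta$ is the azimuth in the $X$-$Y$ plane. By the Cauchy-Schwarz inequality, the outer region contributes $O(\eta\Lambda)$.

Call a circle around the $Z$ axis with $\bar n\geq\eta$ \emph{good} if $n\geq\bar n/4$ everywhere on it. On a good circle with winding number $W$,
\[
\oint n\,\partial_\theta\phi\,d\theta=2\pi\bar nW+\oint(n-\bar n)\,\partial_\theta\phi\,d\theta,\qquad|\partial_\theta\phi|\leq2\eta^{-1/2}|\nabla\Phi| .
\]
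The last integral, summed over the good circles, is $O(\eta\Lambda)$.

On any other circle with $\bar n\geq\eta$, either $|\Phi|\leq\frac34\sqrt{\bar n}$ throughout, or $|\Phi|$ crosses the interval $[\frac12,\frac34]\sqrt{\bar n}$. In both cases, by the usual Modica-Mortola estimate for the crossing,
\[
\bar n\leq C\oint\left[\eta^{-1}(n-\bar n)^2+\eta^{-1/2}|n-\bar n|\,|\nabla\Phi|\right]d\theta .
\]
These circles thus have total $\bar n$-weight $O(\eta\Lambda)$. The same holds for their $n$-weight, since $n\leq2\bar n+(n-\bar n)^2/\bar n$. They contribute $O((\eta\Lambda)^{1/2}\Lambda)$ to $\N$. Altogether,
\begin{equation}
\N=\int_{\rm good}\bar n\,W+O(\ep^{1/3}\Lambda^2).
\end{equation}

{\bf Plateaus:} In this paragraph $d=2$, $\hbar=m=1$, and the trap's TF radii are fixed, so $U_0$ is of order $\ep^{-2}$. Since $\N$ does not depend on $\gamma$, we use the symmetric gauge. With $\Omega=\B/2$ the energy is $H_\Omega+\frac12\Omega^2\av{x^2+y^2}$, where $H_\Omega=H_0-\Omega L_z$ is the rotating-frame GPE energy.

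We use the main theorem of Ref.~\onlinecite{Ignat}, which in our notation states the following. Fix $N\geq0$ and $b>0$, and let
\[
\tfrac12\B_N+b\ln\Lambda\leq\Omega\leq\tfrac12\B_{N+1}-b\ln\Lambda,
\]
the lower limit being $0$ for $N=0$. Then, as $\ep\to0$, the normalized minimizer of $H_\Omega$ has exactly $N$ vortices in the bulk, and
\begin{equation}
\min H_\Omega=H_\Omega[\psi_0e^{i\Omega\zeta xy}]-N\Omega\sqrt{1-\zeta^2}+C_{N,\ep}+o(1).
\label{S:IM}
\end{equation}
Here $\psi_0$ is the positive minimizer of $H_0$, $\zeta$ has its TF value, and $C_{N,\ep}$ is independent of $\Omega$. Their small parameter differs from ours by a constant factor, which the margins absorb.

The functional $H_\Omega$ is itself a magnetic energy, with $\omega_{x,y}^2$ lowered by $\Omega^2$. By the estimate following Eq.~\eqref{S:E}, its minimizer, $\psi_0$ and the magnetic ground state $\psi$ all have the same TF widths up to $O(\ep\Lambda)$. This has two consequences. The first term on the right of Eq.~\eqref{S:IM} equals $H_0[\psi_0]-\frac12\Omega^2\zeta^2\Sigma+o(1)$, with $\Sigma$ at its TF value. Also, $H_\Omega[\psi]\leq\min H_\Omega+O(\ep\Lambda^3)$.

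For fixed $b'>0$, use $\min H_{\Omega\pm b'}\leq H_\Omega[\psi]\mp b'L_z[\psi]$, and apply Eq.~\eqref{S:IM} with margin $b/2$. (The minimum is even in $\Omega$, which covers $\Omega<b'$.) We obtain
\[
\left|L_z[\psi]-\Omega\zeta^2\Sigma-N\sqrt{1-\zeta^2}\right|\leq Cb'+o(1)/b' .
\]
Equations~\eqref{eq:moments} and \eqref{eq:kappa} give $L_z[\psi]=\Omega\zeta^2\Sigma+\N\sqrt{1-\zeta^2}+o(1)$. Letting $\ep\to0$ and then $b'\to0$ shows that $\N\to N$. Equation~\eqref{eq:stairs} now follows from Eq.~\eqref{eq:law}.

\subsection{Vortex multipoles}

{\bf Projection on polynomials:} Let $\ell=2N+1$, and let $\mathcal P_\ell$ denote the polynomials in $\bX$ of degree at most $\ell$. We take $\vartheta$ to be a cutoff in $|\bX|$. Using a cutoff in $X$ and $Y$ alone changes density moments by $O(D)$. Define $\varrho\in\mathcal P_\ell$ and $\bu\in\mathcal P_{\ell-1}^d$ by
\[
\int_{|\bX|<1}\varrho f=\int\vartheta f\,(n-\bar n),\qquad\int\bar n\,\bu\cdot\bv=\int\vartheta\,\bv\cdot\bj,
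\]
for all $f\in\mathcal P_\ell$ and $\bv\in\mathcal P_{\ell-1}^d$.

Insert $\vartheta f$ and $\vartheta\bv$ in Eqs.~\eqref{S:mass} and \eqref{S:mom}. Terms containing $\nabla\vartheta$ are supported in $|\bX|\geq2$, where $\int n\leq CD$ and hence $\int|\bj|\leq CD$. The last two terms of Eq.~\eqref{S:mom} are $O(D+\ep^2)$. Since $G\nabla f\in\mathcal P_{\ell-1}^d$ and $\nabla\cdot(n_e\bv)\in\mathcal P_\ell$, the equations close:
\begin{equation}
\partial_t\varrho=-\nabla\cdot(n_eG\bu)+O(\ep^2\Lambda^2),\qquad
\partial_t\bu=-c\nabla\varrho+O(\ep^2\Lambda^2).
\label{S:lin}
\end{equation}
The closure is the same one that makes TF collective modes polynomial~\cite{Stringari}. Here it applies to the projections of a field that may be singular. By Gronwall's inequality, $(\varrho,\bu)$ follows the homogeneous system up to $O(\ep^2\Lambda^2)$ at any fixed time.

Let $G_0=G(0)$ and $\mathcal S=\{\bv\in\mathcal P_{\ell-1}^d:\nabla\cdot(n_e\bv)=0\}$. Orthogonal projection in the inner product $\int\bar n\,\bu\cdot G_0\bu'$ gives
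\begin{equation}
\bu(0)=\bu_s+\nabla\chi,\qquad G_0\bu_s\in\mathcal S,\quad\chi\in\mathcal P_\ell .
\end{equation}
The numbers $\int\bar n\,\bu(0)\cdot\bv$ with $\bv\in\mathcal S$ determine $\bu_s$.

{\bf Quiet states:} Let $\tilde A_i=R_i(0)\mathcal A_i$, so that the in-trap current is $\bj-n\tilde{\mathbf A}$. Quietness means that, for all $f\in\mathcal P_\ell$,
\[
\varrho(0)=O(\ep^2\Lambda^2),\qquad\int\nabla(\vartheta f)\cdot G_0(\bj-n\tilde{\mathbf A})=O(\ep^2\Lambda^2).
\]
Replacing $n\tilde{\mathbf A}$ by $\bar n\tilde{\mathbf A}$ costs $O(\ep^2\Lambda^2)$. With $\kappa$ from Eq.~\eqref{eq:kappa}, the field $\kappa(y\mathbf e_x+x\mathbf e_y)-\A$ is divergence-free and tangent to the TF ellipses. Hence $\nabla\chi=\nabla(\kappa xy)+O(\ep^2\Lambda^2)$. Its contribution to the image is known and linear in $\kappa$.

For a stationary low-energy state the current condition holds exactly. In the trap, Eq.~\eqref{S:mom} holds for $\bj-n\tilde{\mathbf A}$ with covariant derivatives and two extra forces. One is the Lorentz force, which contributes $O(\ep^2\Lambda^2)$. The other comes from the potential $\frac12\sum_i[\omega_i^2-\nu_i(0)]x_i^2$. For $\bv=X_i\mathbf e_i$ the first term of Eq.~\eqref{S:mom} vanishes, because the widths are matched. Stationarity then gives $\omega_i^2-\nu_i(0)=O(\ep^2\Lambda^2)$. Testing with general $\vartheta\bv$ gives $\nabla\varrho=O(\ep^2\Lambda^2)$, and normalization bounds the constant term. Such a state is therefore quiet.

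Quiet vortex states also exist for every vortex arrangement. Multiply the trial amplitude used after Eq.~\eqref{S:E} by $\prod_j\min(1,|X+iY-w_j|/\ep)$, normalize, and choose $\phi_0\in\mathcal P_\ell$ to satisfy the current condition.

{\bf Vortex data:} For $\bv\in\mathcal S$, let $\bJ_\bv=\int\bar n\,(v_X,v_Y)\,dZ$, omitting the integral when $d=2$. This column current is divergence-free. It equals $s^{d/2}$ times a polynomial field of degree at most $\ell-1$, where $s=1-X^2-Y^2$. With $\theta_j=\arg(X+iY-w_j)$, every vortex state satisfies
\begin{equation}
\int\bar n\,\bu_s\cdot\bv=\int\vartheta\,\bv\cdot\bj=\ep\sum_jq_j\int\bJ_\bv\cdot\nabla\theta_j\,dX\,dY+O(\ep\eta\Lambda).
\label{S:data}
\end{equation}

To prove this, remove the exterior of the unit ball and the tubes of radius $\eta$ around the vortices. By Eq.~\eqref{S:outer} and the bound on $\int\I$, they hold a fraction $O(\eta^2)$ of the atoms, and so contribute $O(\ep\eta\Lambda)$. On the remaining set $\bj=\ep n\nabla\phi$ and $\int|\nabla\phi|^2=O(\Lambda^2)$. Replacing $n$ by $\bar n$ there costs $O(\ep\eta^{3/2}\Lambda)$. Restoring the tubes in $\ep\int\bar n\bv\cdot\nabla\phi$ costs $O(\ep\eta\Lambda)$. Finally, $\int\bar n\bv\cdot\nabla\phi_0=0$ because $\bv\in\mathcal S$.

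The right side of Eq.~\eqref{S:data} depends on $\bv$ only through $\bJ_\bv$, up to the error. Thus $\bu_s$ lies within $O(\ep\eta\Lambda)$ of the subspace
\[
\mathcal V=\Big\{\bu\in G_0^{-1}\mathcal S:\ \int\bar n\,\bu\cdot\bv=0\ \text{ for all }\bv\in\mathcal S\text{ with }\bJ_\bv=0\Big\}.
\]
For $d=2$ this is all of $G_0^{-1}\mathcal S$.

For a polynomial $p(X,Y)$ of degree at most $\ell-2$, and with $\nabla^\perp=(-\partial_Y,\partial_X)$, define
\[
\bv_p=s\nabla^\perp p+(1+\tfrac d2)\,p\nabla^\perp s+\tfrac12Z\,(\nabla s\cdot\nabla^\perp p)\,\mathbf e_z ,
\]
omitting the last term when $d=2$. Direct differentiation shows that $\bv_p\in\mathcal S$, and $\bJ_{\bv_p}=\frac{d+2}{2\pi}\nabla^\perp(s^{1+d/2}p)$. We use $\int\nabla^\perp\Psi\cdot\nabla\theta_j=-2\pi\Psi(w_j)$ and take $p=(X+iY)^k$, treating real and imaginary parts separately. Equation~\eqref{S:data} gives
\begin{equation}
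\int\bar n\,\bu_s\cdot\bv_p=-(d+2)\,\ep\,\N_k+O(\ep\eta\Lambda),\qquad0\leq k\leq2N-1 .
\label{S:Nk}
\end{equation}
For $k=0$ this shows that $\N=\N_0+o(1)$.

{\bf Inversion of one image:} Solve the homogeneous form of Eq.~\eqref{S:lin} with $\varrho(0)=0$ and initial velocity $\bu\in\mathcal V$. Let $\mathcal T_t\bu$ be the list of moments $\int\varrho f$ for those $f\in\mathcal P_\ell$ that are independent of $Z$. These are the moments that an image supplies.

At short times $G=G_0[1-t^2{\rm diag}\,\nu_i(0)]+O(t^4)$. Because $G_0\bu\in\mathcal S$, we have $\varrho=O(t^3)$, and the velocity changes by $O(t^4)$. With $\bJ=\bJ_{G_0\bu}$ and $\int\bJ\cdot\nabla f=0$, this gives
\begin{equation}
\int\varrho f=\frac{t^3}{3}\,[\nu_y(0)-\nu_x(0)]\int J_X\,\partial_Xf\,dX\,dY+O(t^5).
\label{S:short}
\end{equation}
For $\bJ=\nabla^\perp\Psi$ this is the short-time formula of the main text.

The coefficient of $t^3$ is injective on $\mathcal V$. Suppose that it vanishes for all $f$. Since $\nu_y(0)>\nu_x(0)$, we have $\int J_X\partial_Xf=0$, and so $\int J_Y\partial_Yf=0$ too. Both derivatives range over all planar polynomials of degree at most $\ell-1$. As $\bJ$ is $s^{d/2}$ times a polynomial field of that degree, $\bJ=0$. The definition of $\mathcal V$, with $\bv=G_0\bu$, then gives $\int\bar n\,\bu\cdot G_0\bu=0$. Hence $\bu=0$.

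It follows that $\mathcal T_t$ is injective for small $t>0$. The coefficients of Eq.~\eqref{S:lin} are real-analytic in $t$, and therefore so is $\det(\mathcal T_t^{\mathsf T}\mathcal T_t)$. This determinant is not identically zero, so its zeros are isolated. At every other time $\mathcal T_t$ has a left inverse, which stays bounded for nearby aspect ratios.

For a quiet vortex state, subtract the known response to $\nabla(\kappa xy)$ from the image moments and apply the left inverse. This recovers $\bu_s$ up to $O(\ep\eta\Lambda)$. Composing with Eq.~\eqref{S:Nk} defines $f_k$ and $\lambda_k$, and proves Eq.~\eqref{eq:main}, since $\eta\Lambda\leq\ep^{2/3}\Lambda^2$.

For a round planar cloud, in contrast, $G(t)\propto G_0$. Then $(\varrho,\bu)=(0,\bu_s)$ solves the homogeneous system for all times, and there is no signal of order $\ep$.

{\bf Three images:} Let $d=2$, and consider the linear map $(\varrho(0),\bu(0))\mapsto(\varrho(0),\varrho(t),\varrho(2t))$ of the homogeneous system. It suffices to prove injectivity when $\varrho(0)=0$, in which case $\varrho$ is odd in time. As $t\to0$, $\varrho(t)/t$ tends to $-\nabla\cdot(n_eG_0\nabla\chi)$, which determines $\nabla\chi$. Next, $[\varrho(2t)-2\varrho(t)]/6t^3$ tends to the $t^3$ coefficient in Eq.~\eqref{S:short}, plus a term linear in $\nabla\chi$. This determines $\bu_s$.

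The rescaled map thus has an injective limit. The map is therefore injective for small $t$ and, by analyticity, outside a discrete set of times. The three images give $\nabla\chi$ and $\bu_s$ up to $O(\ep^2\Lambda^2)$, and Eq.~\eqref{S:Nk} gives the $\N_k$.

{\bf Positions and charges:} The last step is Prony's classical argument. Suppose that two configurations of at most $N$ vortices share $\N_0,\dots,\N_{2N-1}$. Their difference is a set of weights on at most $2N$ distinct points, with $2N$ vanishing moments. The Vandermonde matrix is invertible, so all these weights vanish. The two configurations then have the same $w_j$ and the same $q_j(1-|w_j|^2)^{1+d/2}$, and hence the same charges.

Configurations with bounded charges, a fixed minimum separation and a fixed minimum distance from the edge form a compact set. On that set the inverse map is continuous. The best fit to Eq.~\eqref{eq:main} within the set therefore has exactly the right number and charges for small $\ep$, and its positions converge to the true ones.

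\end{document}
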